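# The HOMFLY invariant of links in a 3-manifold: a short proof, a correction, and polynomiality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalfagianni and Lin stated that a HOMFLY power series invariant with arbitrary initial values exists in every rational homology sphere that is atoroidal or Seifert fibered. We prove the atoroidal case with one lemma and one explicit formula. We show that the statement is false in all remaining cases. For closed hyperbolic manifolds we prove that the HOMFLY skein module is free, which yields a Laurent polynomial invariant with value 1 on the unknot.

## 1. Results

Throughout, $M$ is a closed, connected, oriented 3-manifold, and links are nonempty, oriented and unordered. As in [KL], $M$ is *atoroidal* if $\pi_2M=0$ and $\pi_1M$ contains no $\mathbb Z^2$.

A set $\mathcal B$ of *initial links* consists of the unknot $U$ and one link from each homotopy class of links without null-homotopic components. Every link is homotopic to exactly one link $B\sqcup U^k$, where $B\in\mathcal B$, $k\ge0$, and $U^k$ is an unlink in a ball missing $B$. A *skein invariant* is an isotopy invariant $J$ satisfying
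$$v^{-1}J(L_+)-vJ(L_-)=zJ(L_0).\tag{1}$$

Theorem A of [KL] makes two assertions about a rational homology sphere that is atoroidal or Seifert fibered.

- **(A1)** Arbitrary power series values on $\mathcal B$ extend to a unique skein invariant.
- **(A2)** The values can be chosen so that this invariant takes values in $R=\mathbb C[v^{\pm1},z^{\pm1}]$.

### Coefficients

Put
$$\delta=(v^{-1}-v)/z,\qquad A=\mathbb C[v^{\pm1},z,\delta]\subset R.$$
Setting $v=1$ shows that $z$ is not a unit of the Noetherian domain $A$. Hence $\bigcap_k z^kA=0$.

A *coefficient ring* is a nonzero, $z$-adically complete and separated commutative $A$-algebra $\Lambda$ in which $z$ is not a zero divisor. There are two main examples:

- the $z$-adic completion $\hat A\supset A$;
- the ring $\mathbb C[[x]]$, with $t=e^x$, $z=t^{1/2}-t^{-1/2}$ and $v=t^{-(n+1)/2}$, in which the invariants of [KL, Theorem 4.2.1] take values.

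The ring $\hat R$ printed in the introduction of [KL] needs repair. It is a completion at an ideal containing $t$, which is a unit because $t(z^2+2-t)=1$. The natural replacement is $\hat A$. Indeed, $J(U)=1$ forces $J(U^2)=\delta$, and in $A$ the ideal $(v-v^{-1},z)$ equals $(z)$.

### Statements

Let $\Lambda$ be any coefficient ring.

**Theorem 1.** *If $M$ is atoroidal, then for any set $\mathcal B$ of initial links, every map $j:\mathcal B\to\Lambda$ extends to a unique $\Lambda$-valued skein invariant.*

**Theorem 2.** *If $M$ is Seifert fibered and $\pi_1M$ is infinite, then for any $\mathcal B$, some map $j:\mathcal B\to\{0,1\}$ extends to no $\Lambda$-valued skein invariant.*

A manifold with finite fundamental group is atoroidal. So among the manifolds of Theorem A, **(A1) holds exactly for the atoroidal ones**, and Theorem 1 proves every true case. The Brieskorn homology sphere $\Sigma(2,3,7)$ is a counterexample to Theorem A. It is also a counterexample to the version with orientable base quoted in [Co].

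Let $\mathcal S_3(M)$ be the $R$-module generated by links modulo the skein relation.

**Theorem 3.** *If $M$ is hyperbolic, then $\mathcal S_3(M)$ is free on a suitable set of initial links. Consequently, for any $\mathcal B$, the initial values can be chosen so that the invariant of Theorem 1, with $\Lambda=\hat A$, takes values in $R$ and satisfies $J(U)=1$.*

As printed, (A2) is satisfied by the zero invariant. Its intended form has $J(U)=1$. By Perelman's geometrization theorem, an atoroidal $M$ with infinite fundamental group is hyperbolic, so Theorem 3 proves the intended form for all such $M$. For lens spaces it follows from Cornwell's work [Co]. **I do not prove the normalized form of (A2) when $\pi_1M$ is finite and noncyclic.** For that case, the final remark gives a normalized skein invariant with values in rational functions.

### Earlier work and what is new

The statement of Theorem 1 is known. The argument in [KL] proves an integration theorem for singular link invariants by covering and cutting singular tori. It then builds the series one coefficient at a time for each $n$. Kalfagianni [Kf] developed this method further. Kaiser [K2, Theorems 1.2 and 1.3] obtained a version without the homology hypothesis from a theory of skein 2-groupoids.

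We keep the standard use of generic homotopies and centralizers [Li, KL, Kf]. The simplification is to sum crossing changes in the skein module itself. This gives an operator $D$ that divides by $vz$, and the whole invariant is a geometric series in $D$. There is no induction on coefficients, and one relation in $\pi_1M$ replaces the study of tori.

The obstruction in Theorem 2 is the Chas–Sullivan string bracket [CS]. Kaiser [K1] related this bracket to torsion in skein modules and noted that it is nontrivial for most Seifert manifolds. We give a direct proof covering every case. To my knowledge, the conflict with Theorem A has not been recorded.

Theorem 3 appears to be new. Its spanning assertion is stated as a conjecture in [K2, §1]. It answers a question of Kalfagianni [Co, Question 1] for hyperbolic manifolds, and proves for them the conjecture of Przytycki quoted in [KL].

The argument for (A2) in [KL, §5] cannot be used. It evaluates the classical HOMFLY polynomial on a link drawn in a surgery presentation, and this is not an invariant. For example, if $S^3$ is presented as $1$-surgery on an unknot, then $U$ can be drawn both as an unknot and as a trefoil.

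## 2. Proof of Theorem 1

We use two standard consequences of transversality for maps of circles to a 3-manifold (see [Li]).

- A generic path of maps is an isotopy except for finitely many crossing changes.
- In a generic two-parameter family, crossing changes occur along curves, with finitely many exceptional points of two kinds. At a map with two transverse double points, two curves cross. At a map with a cusp, a curve of crossing changes in a small kink ends.

Triple points and tangencies have codimension three, so they do not occur.

Put $h=vz$. Let $S$ be the $\mathbb C[\delta,h]$-module generated by isotopy classes of links, with relations
$$L_+-L_-=h\,(L_0-\delta L_-),\qquad L\sqcup U=\delta L.\tag{2}$$
The first relation is (1) rearranged. A $\Lambda$-valued skein invariant also satisfies the second: apply the first to a kink and cancel $h$. So skein invariants are exactly the $\mathbb C[\delta,h]$-linear maps $S\to\Lambda$.

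For a generic path $\gamma$ between links, define
$$I(\gamma)=\sum_{\text{crossing changes}}\epsilon\,(L_0-\delta L_-)\in S,$$
where $\epsilon=1$ if $\gamma$ passes from $L_-$ to $L_+$, and $\epsilon=-1$ otherwise. Then $I$ is additive under concatenation, and
$$\gamma(1)-\gamma(0)=h\,I(\gamma).\tag{3}$$

**Lemma 4.** *If $M$ is atoroidal and $\gamma$ begins and ends at the same link, then $I(\gamma)=0$.*

*Proof.* First, $I$ is invariant under homotopies of paths with fixed ends. It suffices to check that it vanishes around the two kinds of exceptional point. Around a cusp, the only term is zero because $L_0=L_-\sqcup U$. Around a map with two double points, the two changes at the first double point contribute, up to sign,
$$(L_{0+}-\delta L_{-+})-(L_{0-}-\delta L_{--})=h\,(L_{00}-\delta L_{0-}-\delta L_{-0}+\delta^2L_{--}).$$
The right side is symmetric in the two double points. The changes at the second double point contribute it with the opposite sign.

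Since $S$ is a complex vector space, we may replace $\gamma$ by an iterate. So assume that $\gamma$ does not permute the components. After appending a reparametrization, it is a loop in $\operatorname{Map}(S^1,M)^m$.

Now $I$ is a homomorphism on the fundamental group of this product, so we may assume that only one component moves. Let $a\in\pi_1M$ be the class of that component. Since $\pi_2M=0$, taking the track of the base point identifies the fundamental group of its factor with the centralizer $Z(a)$. We show that $I:Z(a)\to S$ is zero.

If $\pi_1M$ is finite, this is immediate.

If $a=1$, conjugate by a path so that the moving component is a tiny unknot. Every element of $\pi_1M$ is realized by carrying this unknot around a loop that misses the other components. This is an isotopy, so $I=0$.

Otherwise $M$ is aspherical, so $\pi_1M$ is torsion-free and $a$ has infinite order. Rotating the parametrization of the component realizes $a$, so $I(a)=0$. Since $\pi_1M$ contains no $\mathbb Z^2$, every $g\in Z(a)$ satisfies $g^p=a^q$ for some $p\neq0$ and some $q$. Thus $pI(g)=qI(a)=0$. ∎

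**Existence.** Given $L$, choose a generic path $\gamma$ from its model $B\sqcup U^k$ to $L$. Set
$$D(L)=I(\gamma)\in S,\qquad e(L)=\delta^k j(B)\in\Lambda.$$
By Lemma 4, $D(L)$ is well defined. For $i\ge1$ set $D(h^iL)=h^{i-1}L$ and $e(h^iL)=0$. Extend both maps $\mathbb C[\delta]$-linearly.

Both maps descend to $S$. This is clear for $e$. For $D$, appending a crossing change to $\gamma$ gives
$$D(L_+)-D(L_-)=L_0-\delta L_-=D\big(h(L_0-\delta L_-)\big).$$
Adding a tiny unknot away from the track of $\gamma$ gives $D(L\sqcup U)=\delta D(L)$. Finally, for $i\geq1$, $D$ sends $h^i$ times a relation to $h^{i-1}$ times that relation.

Define
$$\boxed{\,J(y)=\sum_{i\ge0}h^i\,e(D^iy)\,}\qquad(y\in S).$$
The series converges in $\Lambda$, and $J$ is $\mathbb C[\delta]$-linear. Since $e(hy)=0$ and $D(hy)=y$, we have $J(hy)=hJ(y)$. Thus $J$ is a skein invariant. For $B\in\mathcal B$ we have $D(B)=0$, so $J(B)=j(B)$.

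**Uniqueness.** By (3), $S=\operatorname{span}\mathcal B+hS$. A linear map $S\to\Lambda$ that vanishes on $\mathcal B$ therefore has image in $\bigcap_i h^i\Lambda=0$. ∎

## 3. Proof of Theorem 2

A closed orientable Seifert manifold with infinite fundamental group has a finite regular cover $p:N\to M$ of one of two kinds [Sc]. Either $N$ is a principal circle bundle over a closed oriented surface $\Sigma$ of positive genus, or $N=S^2\times S^1$. Let $G$ be the deck group, let $H=H_1(N;\mathbb Q)$, and let $G_0\subset G$ be the subgroup acting trivially on $H$.

Each loop $a$ in $N$ has a homotopy to itself that sweeps out a singular torus $T_a$, defined as follows. In the first case, rotate $a$ once by the circle action. In the second, drag a small arc of $a$ once over a sphere $S^2\times\{\ast\}$.

For another loop $b$, the intersection number $T_a\cdot b$ is a nonzero polynomial function $\omega(\alpha,\beta)$ of the classes $\alpha,\beta\in H$ of $a,b$. Up to sign, it is the intersection number of their projections to $\Sigma$ in the first case, and the degree of $b$ over $S^1$ in the second.

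Choose $a$ and $b$ so that

1. $\alpha$, $\beta$, $\alpha+\beta$ and $\omega(\alpha,\beta)$ are nonzero;
2. for $g,g'\in G$, the equation $\alpha+g\beta=g'(\alpha+\beta)$ holds only if $g,g'\in G_0$.

This is possible. The equation in (2) is an identity on $H\times H$ only when $g,g'\in G_0$. So the conditions exclude finitely many proper algebraic subsets of $H\times H$, and these cannot contain every integral point.

Set $j(B)=1$ if $B$ is a knot that lifts to a closed loop in $N$ of class $\alpha+\beta$. Set $j(B)=0$ otherwise. Suppose that a skein invariant $J$ extends $j$. By (3),
$$J(L)\equiv\delta^kj(B)\pmod z\quad\text{if $L$ is homotopic to }B\sqcup U^k.$$
In particular, $J(L)\equiv0$ if $L$ has at least two components that are not null-homotopic.

Consider the loop of two-component links in which $p(a)$ moves along $p(T_a)$ and $p(b)$ stays fixed. Perturb it to be generic. Applying $J$ to (3) and cancelling $h$ gives
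$$\sum\epsilon\,\big(J(L_0)-\delta J(L_-)\big)=0.\tag{4}$$

Reduce this modulo $z$. Every $L_-$ has two components that are not null-homotopic. Every $L_0$ coming from a self-crossing has at least two. All these terms vanish.

Crossings between the two components correspond to intersections of $T_a$ with the loops $gb$, for $g\in G$. Up to one overall sign, $\epsilon$ is the intersection sign. The smoothing at such a crossing is a knot whose lifts have the classes in the $G$-orbit of $\alpha+g\beta$. By condition 2, its value modulo $z$ is $1$ if $g\in G_0$ and $0$ otherwise.

Thus (4) gives
$$0\equiv\sum_{g\in G_0}T_a\cdot gb=|G_0|\,\omega(\alpha,\beta)\pmod z.$$
The right side is a nonzero integer, and $\Lambda/z\Lambda$ is a nonzero $\mathbb C$-algebra. This is a contradiction. ∎

## 4. Proof of Theorem 3

We adapt Birkhoff's curve shortening to the skein module. We use three known facts.

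**(F1) Generic metrics** [Ra, Theorem 1]. On a closed manifold of dimension at least three, a $C^r$-generic metric ($r\geq 2$) has all its prime closed geodesics simple, and geometrically distinct ones disjoint.

**(F2) The solid torus** [HK, Tu]. Its skein module is spanned over $R$ by $U$ and one standard link for each nonempty finite multiset of nonzero winding numbers.

**(F3) The ball** [MT]. Let $\mathcal H$ be the $A$-module of tangles in a ball with $n$ fixed initial points and $n$ fixed terminal points, modulo the relations (2). Fix a projection and order the initial points. A tangle is *descending* if it has no closed components and, when its arcs are traversed in order, each crossing is first met as an overcrossing. Descending tangles, one for each of the $n!$ matchings, form a basis of $\mathcal H$.

Fact (F3) is usually stated over $R$, where the module is that of the Hecke algebra. It holds over $A$ because the usual induction on crossings never divides by $z$.

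Perturb the hyperbolic metric to a negatively curved metric as in (F1), with $r$ large. Call a closed metric ball *small* if its radius is less than a quarter of the injectivity radius. Small balls are strictly convex. We represent links and tangles by geodesic polygons with edges shorter than half the injectivity radius, and write $|T|$ for length.

### Straightening a tangle

Let $a_1,\dots,a_n,b_1,\dots,b_n$ be distinct points on the boundary of a small ball. For a permutation $\sigma$, let $T_\sigma$ be the union of the geodesic chords from $a_i$ to $b_{\sigma(i)}$. Call the endpoints *generic* if every $T_\sigma$ is embedded.

**Lemma 5.** *A tangle $T$ with generic endpoints is an $A$-linear combination of those $T_\sigma$ with $|T_\sigma|\le|T|$.*

*Proof.* **Step 1. The lemma holds whenever the $T_\sigma$ form a basis of $\mathcal H$.**

Fix $\ell>|T|$. Let $F\subset\mathcal H$ be spanned by all tangles of length less than $\ell$. Let $E\subset F$ be spanned by the $T_\sigma$ of length less than $\ell$.

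Sliding a vertex along an edge to its neighbor does not increase length. Repeating this move deforms every arc of a tangle to a chord and every closed component to a point. After perturbation, any tangle of length less than $\ell$ is therefore joined to some $T_\sigma\sqcup U^k$ by a generic path of polygons of length less than $\ell$.

At a crossing change, all three resolutions can be drawn with length arbitrarily close to that of the singular polygon. So the relations (2) give $F\subset E+zF$. Hence $F\subset E+z^k\mathcal H$ for every $k$.

If $|T_\sigma|\ge\ell$, the coefficient of $T_\sigma$ in $T$ thus lies in $\bigcap_k z^kA=0$. Let $\ell$ decrease to $|T|$.

**Step 2. The $T_\sigma$ form a basis for one configuration.**

In the Euclidean unit ball, give the endpoints distinct generic longitudes. Put the $b_i$ on the equator and $a_i$ at height $\eta^i$. For small $\eta>0$, in vertical projection, the chord from $a_i$ passes over the chord from $a_k$ at any crossing with $i<k$. Every $T_\sigma$ is then descending, so they form a basis by (F3).

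Rescaled metric balls converge to the Euclidean ball as their radius tends to zero. The same configuration therefore works in a sufficiently small ball concentric with the given one.

**Step 3. The $T_\sigma$ form a basis for every generic configuration.**

Join the configuration of Step 2 to the given one by a generic path, varying the radius and the distinct endpoints. Carrying tangles along this path identifies the modules $\mathcal H$.

The meeting of two chords is a codimension-one condition on their endpoints. Two such conditions in the same $T_\sigma$ are independent, because one involves a chord that the other does not. So the $T_\sigma$ move by isotopy except at finitely many times. At each such time, each $T_\sigma$ undergoes at most one crossing change.

Let $T_\sigma$ and $T'_\sigma$ be the tangles just before and just after such a time, and suppose that the $T_\sigma$ form a basis. If $T_\sigma$ changes, then
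$$T'_\sigma=v^{\pm2}\,T_\sigma\pm v^{\pm1}z\,W_\sigma,$$
where $W_\sigma$ is the smoothing.

Distinct chords are never tangent. Cutting the two corners therefore makes $W_\sigma$ strictly shorter than $T_\sigma$. This holds at the crossing time, and hence just before it. By Step 1, $W_\sigma$ is a combination of $T_\tau$ with $|T_\tau|<|T_\sigma|$.

Ordered by length, the transition matrix is triangular with units on the diagonal. So the $T'_\sigma$ form a basis. Induction along the path, followed by Step 1, proves the lemma. ∎

### Spanning

Orient each prime closed geodesic $c$ and frame its normal bundle. In negative curvature, each nontrivial free homotopy class is represented by exactly one $c^k$ with $k\ne0$.

For each nonempty finite set of prime closed geodesics, take disjoint tubular neighborhoods. In each, insert a standard link from (F2) other than $U$. The links obtained in this way, together with $U$, form a set $\mathcal B_0$ of initial links.

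Let $V\subset\mathcal S_3(M)$ be the span of $\mathcal B_0$. It contains every link lying in a ball. By (F2), it also contains every link lying in disjoint tubular neighborhoods of finitely many prime closed geodesics.

Call a link *bad* if it is not in $V$. Suppose bad links exist, and let $\mu$ be the infimum of their lengths.

Lemma 5 provides a *replacement move*. Let $L$ be bad, and take a small ball whose boundary is transverse to $L$ and misses its vertices. Make the intersection points into vertices, and move them slightly along the sphere so that they are generic. Now expand the tangle inside the ball by Lemma 5. At least one term gives a bad link. So we can replace the part of $L$ inside the ball by chords, keeping the link bad and increasing its length by as little as we like.

**Step 1. Bound the number of vertices.**

Cover $M$ by $m$ open balls of radius $r_0$ whose concentric balls of radius $2r_0$ are small. Suppose $|L|<\mu+1$. By the coarea inequality, about each center there is a sphere of radius between $r_0$ and $2r_0$ that misses the vertices and meets $L$ transversely in at most $(\mu+1)/r_0$ points.

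Starting with a bad link, choose such a sphere and apply the replacement move at each center in turn. Every original vertex disappears, and each move creates at most $(\mu+1)/r_0$ vertices. Hence there are bad links $L_k$ with $|L_k|\to\mu$ and at most $m(\mu+1)/r_0$ vertices.

**Step 2. Remove the corners of the limit.**

Pass to a subsequence with fixed combinatorial type and convergent vertices. The limit is a union $P$ of closed polygons, of total length $\mu$. It need not be embedded, and some edges or components may have collapsed to points.

Center disjoint small balls of radius $\rho$ at the distinct vertex positions of $P$. Take $\rho$ so small that $P$ meets these balls only along radii. Each passage of $P$ through a ball then has length $2\rho$ and crosses the boundary orthogonally.

For large $k$, the crossings of $L_k$ with the boundary spheres are transverse and correspond to those of $P$, counted with multiplicity. Apply the replacement move in every ball, with perturbations tending to zero. This gives bad links $L'_k$.

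A subsequence of the $L'_k$ converges to a union $P'$ of closed polygons. Outside the balls, $P'$ agrees with $P$. Inside each ball, it consists of as many chords as $P$ had passages.

Since the $L'_k$ are bad, $|P'|\ge\mu=|P|$. But each chord has length at most $2\rho$, with equality only for a diameter. So every chord is a diameter. The outside edges meet the spheres radially, so $P'$ has no corners.

Thus $P'$ is a finite union of closed geodesics. For large $k$, the link $L'_k$ lies in disjoint tubular neighborhoods of the underlying prime geodesics. Then $L'_k\in V$, a contradiction. Hence $\mathcal B_0$ spans $\mathcal S_3(M)$.

### Independence and polynomiality

A closed hyperbolic manifold is atoroidal. For $B\in\mathcal B_0$, Theorem 1 gives an $\hat A$-valued skein invariant $J_B$ equal to $1$ on $B$ and $0$ on the rest of $\mathcal B_0$. It induces an $R$-linear map
$$\mathcal S_3(M)\longrightarrow\hat A[z^{-1}]\supset R.$$
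These maps show that $\mathcal B_0$ is linearly independent. So it is a basis, and $J_B(L)$ is the coefficient of $B$ in $L$. In particular, $J_B(L)\in R$.

Thus $J_U$ is a Laurent polynomial invariant with $J_U(U)=1$. For any other set $\mathcal B$ of initial links, take the restriction of $J_U$ to $\mathcal B$ as the initial values. By uniqueness, Theorem 1 returns $J_U$. ∎

**Remark.** The independence argument applies to any $\mathcal B$ in any atoroidal $M$. So $\mathcal B$ extends to a basis of $\mathcal S_3(M)\otimes_R\mathbb C(v,z)$. Arbitrary initial values in $\mathbb C(v,z)$ therefore extend to a skein invariant with values in $\mathbb C(v,z)$. This includes all $M$ with finite fundamental group.
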